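\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\mr}{M_{m,n}}
\newcommand{\vre}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[A short proof of dimension drop]
{A short proof of dimension drop for diagonal flows on the space of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37A17, 37A25; Secondary: 11J13}

\begin{abstract}
Let $g_t=\diag(e^{nt},\dots,e^{nt},e^{-mt},\dots,e^{-mt})$ act on the space
$X$ of unimodular lattices in $\R^{m+n}$. Kleinbock and Mirzadeh proved that
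the points whose forward orbit avoids a non-empty open set $U$ form a set of
positive Hausdorff codimension, and they bounded this codimension from below by
the measure of $U$ divided by a logarithmic factor. We give a short proof of
their bound whose only dynamical input is exponential mixing. It needs no height
functions, no non-divergence estimates and no injectivity radii. Instead, orbits
are counted by a random walk whose survival probability is estimated in
$L^2(X)$. For small balls the same method removes the logarithmic factor.
\end{abstract}

\maketitle

\section{Introduction}

Consider a homogeneous space $X=G/\Gamma$ with a $G$-invariant probability
measure $\mu$. Given $g\in G$, the semigroup $F=\{g^j:j\ge0\}$ and a non-empty
open set $U\subset X$, put
\[
E(F,U):=\{x\in X: Fx\cap U=\varnothing\},\qquad
\widetilde E(F,U):=\bigcup_{j\ge0}g^{-j}E(F,U).
\]
Orbits starting in the first set never enter $U$, and those starting in the
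second enter it only finitely often. Both sets are null when $g$ acts
ergodically. The Dimension Drop Conjecture, formulated in \cite{KMi2} after a
question of Mirzakhani, predicts that their Hausdorff dimension is then smaller
than $\dim X$. For diagonalizable flows it has been proved
\begin{itemize}
\item when $X\smallsetminus U$ is compact, with effective bounds in
\cite{Ka,KMi1};
\item when $G$ is simple of real rank one \cite{EKP};
\item on the space of lattices \cite{KMi2}, and later on irreducible quotients
of semisimple groups \cite{KMi3}.
\end{itemize}
The difficulty in the last two cases is that orbits may spend a long time near
infinity.

This paper gives a new proof of the main result of \cite{KMi2}. Fix
$m,n\in\N$, write $k=m+n$, and let
\[
G=\SL_k(\R),\qquad \Gamma=\SL_k(\Z),\qquad
g_t=\begin{bmatrix}e^{nt}I_m&0\\0&e^{-mt}I_n\end{bmatrix},\qquad
h_s=\begin{bmatrix}I_m&s\\0&I_n\end{bmatrix},
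\]
where $s$ ranges over the space $\mr$ of real $m\times n$ matrices. Thus
$g_th_sg_{-t}=h_{e^{kt}s}$. Set $H:=\{h_s:s\in\mr\}$ and, for $a>0$,
$F_a^+:=\{g_{ja}:j=0,1,2,\dots\}$.

We fix a right-invariant Riemannian metric on $G$ and give $X$ the quotient
metric. For $S,U\subset X$ and $r>0$ let
\[
\partial_rS:=\{x:\dist(x,S)<r\},\qquad \sigma_rU:=\{x:\dist(x,U^c)>r\}.
\]
As in \cite{KMi2}, the thickness of a non-empty open set $U$ is measured by the
positive number
\[
\theta_U:=\sup\big\{0<\theta\le1:\
\mu(\sigma_{2\sqrt{mn}\,\theta}U)\ge\tfrac12\mu(U)\big\}.
\]
The symbols $\dim$ and $\codim$ refer to Hausdorff dimension. Constants implied
by $\ll$, $\gg$ and $\asymp$ depend only on $m$, $n$ and the fixed metric.

\begin{thm}\label{thm:X}
For every $a>0$ and every non-empty open $U\subset X$,
\begin{equation}\label{eq:main}
\codim\widetilde E(F_a^+,U)\gg\frac{\mu(U)}{1+a+\log(1/\theta_U)}.
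\end{equation}
In particular, $\dim\widetilde E(F_a^+,U)<\dim X$.
\end{thm}

The same estimate holds on every $H$-orbit, with codimension taken in $H$.

\begin{thm}\label{thm:H}
For every $a>0$, every non-empty open $U\subset X$ and every $x\in X$,
\[
\codim\{h\in H:hx\in\widetilde E(F_a^+,U)\}\gg
\frac{\mu(U)}{1+a+\log(1/\theta_U)}.
\]
\end{thm}

In \cite[Theorems 1.1 and 1.2]{KMi2} the denominator is $\log(1/r(U,a))$, where
$r(U,a)=\min(\mu(U),\theta_U,ce^{-a},r_1)$ for some constants $c,r_1>0$. With
$c=1$ and $r_1=1/e$ we have
\[
1+a+\log(1/\theta_U)\le3\log\big(1/r(U,a)\big).
\]
So Theorems \ref{thm:X} and \ref{thm:H} contain those results in full, and with
them the application to Dirichlet improvable matrices given there.

It is suggested in the concluding section of \cite{KMi2} that the logarithm
should be unnecessary. A small change in our argument removes it for balls.

\begin{thm}\label{thm:ball}
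For every $z\in X$ there is $\vre_z>0$ with the following property. If $U$ is
the open ball with center $z$ and radius $\vre<\vre_z$, then for all $a>0$ the
codimensions in Theorems \ref{thm:X} and \ref{thm:H} are $\gg\mu(U)/(1+a)$.
\end{thm}

Let us compare the methods. The proof in \cite{KMi2} covers orbit segments in a
compact set by effective equidistribution \cite{KMi1}, covers excursions to the
cusp by the height functions of \cite{EMM,KKLM}, and joins the two by an
induction over all patterns of excursions. The paper \cite{KMi3} rests on the
same two ingredients. Recently Kim and Mor \cite{KiM} proved a large deviation
bound for general exponentially mixing translations, which offers another route
to a qualitative dimension drop. Their proof combines effective
equidistribution, quantitative non-divergence, a cusp estimate and a martingale
inequality. Its exponent is quadratic in the deviation and depends on the test
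function, so as stated it does not give \eqref{eq:main}.

Here the cusp is never treated separately. We add a small random perturbation
before and after each application of $g_t$. Exponential mixing gives the
resulting random walk a large spectral gap on $L^2(X)$, so the walk is very
unlikely to remain in a set of small measure, bounded or not. On the other hand,
the walk follows any given orbit with a probability that can be bounded below by
a computation in $G$. Comparing these two facts bounds the number of orbits, at
the cost of a constant factor per step. This cost would be too high for the set
$U^c$, whose measure may be close to $1$. We therefore apply the comparison to a
thin neighborhood of the forward invariant set $E(F_a^+,U)$ itself.

The bound for the survival probability of the walk is the standard one for
expander graphs \cite{AKS}; see \cite[\S3]{HLW}. Such bounds were used in
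homogeneous dynamics by Ellenberg, Michel and Venkatesh \cite{EMV}, following
Linnik, and by Khayutin \cite{Kh}, whose work is the closest in spirit to ours.
He derives large deviations and non-escape of mass from the $L^2$ norm of an
averaging operator at a non-Archimedean place, where the dynamics has an exact
Markov property. Our random perturbations replace that property. The second
moment estimate in \S\ref{sec:nbhd} and the passage from $H$ to $X$ are
standard arguments.

In \S\ref{sec:mixing} we restate exponential mixing as an operator bound. The
covering result is proved in \S\ref{sec:cover}, and the measure of a
neighborhood of $E(F_a^+,U)$ is estimated in \S\ref{sec:nbhd}. Theorems
\ref{thm:X} and \ref{thm:H} follow in \S\ref{sec:proofs}. The last section,
which they do not need, contains the proof of Theorem \ref{thm:ball}.

\section{Exponential mixing and an averaging operator}\label{sec:mixing}

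Any two right-invariant Riemannian metrics on $G$ are bi-Lipschitz equivalent.
A change of metric therefore preserves dimensions and changes $\theta_U$ by a
bounded factor. So we may use the metric given by the Hilbert--Schmidt norm
$\|\cdot\|$ on $\mathfrak g=\mathfrak{sl}_k(\R)$. Let $d=\dim G$, let $|\cdot|$
be Haar measure on the unimodular group $G$, and let $B_\delta\subset G$ be the
open ball of radius $\delta$ about the identity. Then
\[
B_\delta^{-1}=B_\delta,\qquad B_\delta B_{\delta'}\subset B_{\delta+\delta'},
\qquad \partial_\delta S=B_\delta S\quad(S\subset X).
\]

Decompose $\mathfrak g$ orthogonally as $\mathfrak p\oplus\mathfrak h$, where
$\mathfrak h$ is the Lie algebra of $H$ and $\mathfrak p$ consists of the block
lower triangular matrices. For $t\ge0$ the map $\Ad g_t$ multiplies
$\mathfrak h$ by $e^{kt}$ and does not increase norms on $\mathfrak p$. Hence
\begin{equation}\label{eq:lip}
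g_tB_\delta g_{-t}\subset B_{e^{kt}\delta}\qquad(t\ge0).
\end{equation}
Fix $0<\delta_0\le1/4$ so small that $\exp$ is a diffeomorphism with Jacobian
$\asymp1$ on $\{\|Z\|<10\delta_0\}$, and that for $0<\delta\le5\delta_0$
\begin{equation}\label{eq:chart}
\exp\{\|Z\|<\delta\}\subset B_\delta\subset\exp\{\|Z\|<2\delta\},\qquad
h_s\in B_\delta\ \Rightarrow\ \|s\|<2\delta.
\end{equation}
For $0<\delta\le\delta_0$ and $t\ge0$, the set
$D_{\delta,t}:=B_\delta\cap g_{-t}B_\delta g_t$ contains $\exp(Z+Z')$ whenever
$Z\in\mathfrak p$, $Z'\in\mathfrak h$, $\|Z\|<\delta/2$ and
$\|Z'\|<e^{-kt}\delta/2$. Therefore
\begin{equation}\label{eq:bowen}
|D_{\delta,t}|\gg\delta^de^{-mnkt}.
\end{equation}

The following classical theorem is the only dynamical result that we quote. In
it, $\|f\|_{2,\ell}$ is the sum of the $L^2$ norms of the derivatives of $f$ of
order at most $\ell$ along a fixed basis of $\mathfrak g$. All functions are
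real valued.

\begin{thm}[{\cite[Corollary 3.5]{KMa1}; see \cite[Theorem 2.1]{KMa2}}]
\label{thm:mix}
There are $\lambda>0$ and $\ell\in\N$ such that for all $f,f'\in C_c^\infty(X)$
and $t\ge0$,
\[
\Big|\langle f\circ g_t,f'\rangle-\int f\,d\mu\int f'\,d\mu\Big|
\ll e^{-\lambda t}\|f\|_{2,\ell}\|f'\|_{2,\ell}.
\]
\end{thm}

Choose a smooth even function $\chi:\mathfrak g\to[0,1]$ that equals $1$ on
$\{\|Z\|\le4\}$ and is supported in $\{\|Z\|<5\}$. For $0<\delta\le\delta_0$ let
$\psi_\delta$ be the probability density on $G$ that is proportional to
$\chi(Z/\delta)$ at $\exp Z$ for $\|Z\|<5\delta$, and is zero elsewhere. It is
invariant under inversion and supported in $B_{5\delta}$. Its derivatives of
order $j\le\ell$ have $L^1$ norm $\ll\delta^{-j}$, and
\begin{equation}\label{eq:psi}
\psi_\delta\gg\delta^{-d}\quad\text{on }B_{2\delta}.
\end{equation}
Define
\[
\Psi_\delta f(y):=\int_G\psi_\delta(u)f(uy)\,du,\qquad
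A_{\delta,t}f(y):=\int_G\int_G\psi_\delta(u)\psi_\delta(v)f(ug_tvy)\,du\,dv.
\]
The operator $\Psi_\delta$ is a self-adjoint contraction of $L^2(X)$ that
preserves integrals. Since
$A_{\delta,t}f=\Psi_\delta\big((\Psi_\delta f)\circ g_t\big)$, we have
\begin{equation}\label{eq:A}
\langle A_{\delta,t}f,f'\rangle
=\langle(\Psi_\delta f)\circ g_t,\Psi_\delta f'\rangle.
\end{equation}

\begin{lem}\label{lem:gap}
There is a constant $b\ge1$ such that for $0<\delta\le\delta_0$,
$t\ge b\log(1/\delta)$ and $f\in L^2(X)$,
\[
\Big\|A_{\delta,t}f-\int f\,d\mu\Big\|_2\le e^{-t/b}\|f\|_2\le\delta\|f\|_2.
\]
\end{lem}

\begin{proof}
Let $f,f'\in C_c(X)$. The identity
$\Psi_\delta f(gy)=\int\psi_\delta(ug^{-1})f(uy)\,du$ moves derivatives from
$\Psi_\delta f$ to $\psi_\delta$. Minkowski's inequality then gives
$\|\Psi_\delta f\|_{2,\ell}\ll\delta^{-\ell}\|f\|_2$, and likewise for $f'$. By
\eqref{eq:A} and Theorem \ref{thm:mix},
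\[
\Big|\langle A_{\delta,t}f,f'\rangle-\int f\,d\mu\int f'\,d\mu\Big|
\le\delta^{-q}e^{-\lambda t}\|f\|_2\|f'\|_2
\]
for a constant $q>0$; the implied constant has been absorbed using
$\delta\le1/4$. By density this holds for all $f,f'\in L^2(X)$. Since
$\delta^{-q}\le e^{qt/b}$, we can take $b=\max\big(1,(q+1)/\lambda\big)$.
\end{proof}

\section{A covering result for orbits staying in sets of small measure}
\label{sec:cover}

The next proposition is the main step. The set $S$ in it need not be bounded,
and $x$ is arbitrary.

\begin{prop}\label{prop:cover}
There is a constant $0<\eta\le\delta_0$ with the following property. Let
$0<\delta\le\eta$ and $t\ge b\log(1/\delta)$, and let $S\subset X$ satisfy
$\mu(\partial_\delta S)\le\eta$. Then for every $x\in X$ the set
\[
\Sigma_x:=\{s\in\mr:\ g_{jt}h_sx\in S\text{ for all }j=0,1,2,\dots\}
\]
has codimension at least $1/(kt)$ in $\mr$.
\end{prop}

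\begin{proof}
We choose $\eta$ at the end. It suffices to treat
$\Sigma:=\Sigma_x\cap\{\|s\|<R\}$ for each $R>0$. Put $Y:=\partial_\delta S$ and
$\Omega:=\bigcup_{\|s\|<R}B_\delta h_s$. Consider the random walk on $G$ given by
\[
w_j:=u_j\,g_t\,v_j\,w_{j-1}\qquad(j\ge1),
\]
where $w_0$ is uniformly distributed on $\Omega$, each $u_j$ and $v_j$ has
density $\psi_\delta$, and all these variables are independent. For $N\in\N$ we
estimate from both sides the probability of the event
\[
\mathcal E:=\{w_jx\in Y\text{ for }0\le j\le N\}.
\]

\smallskip
\noindent\textbf{Upper bound.}
The points $w_jx$ form a Markov chain on $X$ with transition operator
$A_{\delta,t}$. Thus $\PP(\mathcal E)$ is the expectation of $(T^N1)(w_0x)$,
where $Tf:=1_Y\,A_{\delta,t}(1_Yf)$. By Lemma \ref{lem:gap} and the
Cauchy--Schwarz inequality,
\[
\|Tf\|_2\le\mu(Y)^{1/2}\Big|\int_Yf\,d\mu\Big|+\delta\|f\|_2
\le\big(\mu(Y)+\delta\big)\|f\|_2\le2\eta\|f\|_2.
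\]
Since $\Omega$ is bounded and the stabilizer of $x$ is discrete, the law of
$w_0x$ has a bounded density with respect to $\mu$. If $C=C(x,\Omega)$ bounds
this density, then
\begin{equation}\label{eq:upper}
\PP(\mathcal E)\le C\|T^N1\|_1\le C\|T^N1\|_2\le C(2\eta)^N.
\end{equation}

\smallskip
\noindent\textbf{Lower bound.}
For $s\in\Sigma$ consider the event that the walk follows the orbit of $h_s$ in
$G$:
\[
\mathcal E_s:=\{w_j\in B_\delta\,g_{jt}h_s\text{ for }0\le j\le N\}.
\]
We have $\mathcal E_s\subset\mathcal E$, because $g_{jt}h_sx\in S$ and
$B_\delta S=Y$.

Condition on the walk up to time $j-1$, and suppose that
$w_{j-1}=p\,g_{(j-1)t}h_s$ with $p\in B_\delta$. Then
\[
w_j=u_j\,p'\,g_{jt}h_s,\qquad\text{where } p':=g_t\,v_jp\,g_{-t}.
\]
We have $p'\in B_\delta$ whenever $v_j\in D_{\delta,t}\,p^{-1}$. This set lies in
$B_{2\delta}$, so by \eqref{eq:psi} and \eqref{eq:bowen} it contains $v_j$ with
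probability $\gg e^{-mnkt}$. Given such a $v_j$, the set $B_\delta(p')^{-1}$ also
lies in $B_{2\delta}$, so it contains $u_j$ with probability
$\gg\delta^{-d}|B_\delta|\gg1$. When both events occur,
$w_j\in B_\delta\,g_{jt}h_s$. Multiplying over $j$ gives
\begin{equation}\label{eq:lower}
\PP(\mathcal E_s)\ge\frac{|B_\delta|}{|\Omega|}\big(c_0e^{-mnkt}\big)^N,
\end{equation}
where $c_0>0$ depends only on $m$ and $n$.

\smallskip
\noindent\textbf{Counting.}
If $\mathcal E_s$ and $\mathcal E_{s'}$ intersect, then so do
$B_\delta g_{Nt}h_s$ and $B_\delta g_{Nt}h_{s'}$. In that case
\[
h_{e^{kNt}(s-s')}=g_{Nt}h_s(g_{Nt}h_{s'})^{-1}\in B_{2\delta},
\]
and \eqref{eq:chart} gives $\|s-s'\|<4\delta e^{-kNt}\le e^{-kNt}$. So if
$\Sigma'$ is a maximal subset of $\Sigma$ with pairwise distances at least
$e^{-kNt}$, the events $\mathcal E_s$ with $s\in\Sigma'$ are disjoint. Take
$\eta:=\min(\delta_0,c_0/2e)$. Comparing \eqref{eq:upper} with \eqref{eq:lower},
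we obtain
\[
\#\Sigma'\le\frac{C|\Omega|}{|B_\delta|}\,e^{(mnkt-1)N}.
\]
The balls of radius $e^{-kNt}$ centered at the points of $\Sigma'$ cover
$\Sigma$. Letting $N\to\infty$ gives $\dim\Sigma\le mn-1/(kt)$.
\end{proof}

\section{The measure of a neighborhood of $E(F_a^+,U)$}\label{sec:nbhd}

From now on $E:=E(F_a^+,U)$, and $\eta$ is the constant of Proposition
\ref{prop:cover}. We need a scale at which the neighborhood of $E$ has measure
at most $\eta$. Since $\eta$ is fixed, Chebyshev's inequality is enough.

\begin{prop}\label{prop:nbhd}
There is $0<\delta\le\eta$ such that
\[
\mu(\partial_{2\delta}E)\le\eta\qquad\text{and}\qquad
\log\frac1\delta\ll\frac{1+a+\log(1/\theta_U)}{\mu(U)}.
\]
\end{prop}

\begin{proof}
Put $\rho:=\min(\theta_U/6,\eta)$, $V:=\sigma_{6\rho}U$ and $\beta:=\mu(V)$. The
condition defining $\theta_U$ holds for $\theta=\theta_U/2$, so
$\beta\ge\mu(U)/2$. The function $f:=\Psi_\rho1_V$ takes values in $[0,1]$ and
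has integral $\beta$. It vanishes on $\partial_\rho(U^c)$, because $\psi_\rho$
is supported in $B_{5\rho}$.

For $\tau\in a\N$ and $L\in\N$ define
\[
\Phi:=\sum_{j=0}^{L-1}f\circ g_{j\tau},\qquad
\gamma_j:=\langle f\circ g_{j\tau},f\rangle-\beta^2,\qquad
\delta:=\tfrac12\rho\,e^{-kL\tau}.
\]
If $y\in\partial_{2\delta}E$ and $0\le j<L$, then
$g_{j\tau}y\in\partial_\rho(U^c)$ by \eqref{eq:lip}. Hence $\Phi$ vanishes on
$\partial_{2\delta}E$. The mean of $\Phi$ is $L\beta$ and its variance is
$\sum_{0\le i,j<L}\gamma_{|i-j|}$. By Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
\mu(\partial_{2\delta}E)\le\frac{2}{L\beta^2}\sum_{j\ge0}\max(\gamma_j,0).
\end{equation}
Clearly $\gamma_0\le\beta$. Also, \eqref{eq:A} and Lemma \ref{lem:gap} give
\begin{equation}\label{eq:cov}
\gamma_j=\langle A_{\rho,j\tau}1_V-\beta,1_V\rangle\le e^{-j\tau/b}\beta
\qquad\text{whenever } j\tau\ge b\log(1/\rho).
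\end{equation}

Let $\tau$ be the least multiple of $a$ with $\tau\ge b\log(1/\rho)$. Then
$\gamma_j\le\rho^j\beta$ for all $j\ge0$, so the sum in \eqref{eq:cheb} is at
most $2\beta$. The choice $L:=\lceil4/(\eta\beta)\rceil$ gives
$\mu(\partial_{2\delta}E)\le\eta$. Finally,
\[
\log\frac1\delta=\log\frac2\rho+kL\tau\ll\frac{\tau}{\mu(U)},\qquad
\tau\le a+b\log\frac1\rho\ll1+a+\log\frac1{\theta_U}.\qedhere
\]
\end{proof}

\section{Propositions \ref{prop:cover} and \ref{prop:nbhd} $\Rightarrow$
Theorems \ref{thm:H} and \ref{thm:X}}\label{sec:proofs}

Take $\delta$ from Proposition \ref{prop:nbhd}, and let $t$ be the least
multiple of $a$ with $t\ge b\log(1/\delta)$. Then
\begin{equation}\label{eq:t}
t\le a+b\log\frac1\delta\ll\frac{1+a+\log(1/\theta_U)}{\mu(U)},
\end{equation}
so it suffices to show that both codimensions are at least $1/(kt)$. Note that
$g_tE\subset E$. The set $S:=\partial_\delta E$ satisfies
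$\mu(\partial_\delta S)\le\mu(\partial_{2\delta}E)\le\eta$. Proposition
\ref{prop:cover} therefore gives
\begin{equation}\label{eq:sigma}
\dim\Sigma_x\le mn-\frac1{kt}\qquad\text{for every }x\in X.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:H}]
If $h_sx\in E$, then $g_{jt}h_sx\in E\subset S$ for all $j\ge0$, that is,
$s\in\Sigma_x$. Since $g_{ia}h_sx=h_{e^{kia}s}\,g_{ia}x$, it follows that
\[
\{s\in\mr:h_sx\in\widetilde E(F_a^+,U)\}\subset
\bigcup_{i\ge0}e^{-kia}\,\Sigma_{g_{ia}x}.
\]
By \eqref{eq:sigma}, this countable union has dimension at most $mn-1/(kt)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:X}]
Fix $x\in X$. The map $(Z,s)\mapsto\exp(Z)h_sx$ is a diffeomorphism from a
neighborhood of $0$ in $\mathfrak p\times\mr$ onto a neighborhood of $x$.
Suppose that $y=\exp(Z)h_sx$ lies in $E$ and that $\|Z\|<\delta$. As
$\Ad g_{jt}$ does not increase norms on $\mathfrak p$,
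\[
g_{jt}h_sx=\exp\big(-\Ad(g_{jt})Z\big)\,g_{jt}y\in B_\delta E=S\qquad(j\ge0),
\]
and so $s\in\Sigma_x$. Near $x$, the set $E$ is thus contained in a smooth image
of $\mathfrak p\times\Sigma_x$. This product has dimension at most
$\dim\mathfrak p+\dim\Sigma_x\le d-1/(kt)$. Countably many such neighborhoods
cover $X$, so $\dim E\le d-1/(kt)$. The same bound holds for
$\widetilde E(F_a^+,U)$, which is a countable union of translates of $E$.
\end{proof}

\section{Concluding remarks}

\subsection{A sharper estimate for balls}
The logarithm in \eqref{eq:main} comes from the choice of $\tau$ in
\S\ref{sec:nbhd}: we wait for mixing to take effect between two observations of
the orbit. For a ball this wait is unnecessary, because early returns can be
estimated directly, as is usual in the study of hitting times.

\begin{proof}[Proof of Theorem \ref{thm:ball}]
Small balls for two right-invariant metrics are comparable, so we may keep the
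metric of \S\ref{sec:mixing}. Choose $0<r_z\le\eta$ such that $g\mapsto gz$ is
injective on $B_{2r_z}$. Let $\vre<r_z/2$ and $U=B_\vre z$. We claim that
\begin{equation}\label{eq:return}
\mu(U\cap g_{-t}U)\ll\vre^d\big(e^{-mnkt}+(\vre/r_z)^{mn}\big)\qquad(t\ge0).
\end{equation}

Fix $y\in X$. Suppose that $h_sy=pz$ and $h_{s'}y=p'z$, where $p,p'\in B_\vre$
and $\|s-s'\|<r_z$. Injectivity gives $h_{s-s'}p'=p$, so $\|s-s'\|<4\vre$ by
\eqref{eq:chart}. Hence $\{s:h_sy\in U\}$ meets each open ball of radius $r_z/2$
in a set of Lebesgue measure $\ll\vre^{mn}$. It therefore meets each ball of
radius $\vre e^{kt}$ in a set of measure
$\ll\vre^{mn}\big(1+(\vre e^{kt}/r_z)^{mn}\big)$. Apply this with $g_ty$ in
place of $y$ and rescale. We find that, uniformly in $y$, the proportion of $s$
in $\{\|s\|<\vre\}$ with $g_th_sy\in U$ is $\ll e^{-mnkt}+(\vre/r_z)^{mn}$. Now
average the identity
\[
\mu(U\cap g_{-t}U)=\int_X1_U(h_sy)\,1_U(g_th_sy)\,d\mu(y)
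\]
over $\|s\|<\vre$. Only points $y\in B_{2\vre}z$ contribute, and
\eqref{eq:return} follows.

Repeat the proof of Proposition \ref{prop:nbhd} with $\rho:=\vre/12$ and
$V:=B_{\vre/2}z\subset\sigma_{6\rho}U$, so that
$\beta\asymp\mu(U)\asymp\vre^d$ and $f\le1_U$. This time let $\tau$ be the least
multiple of $a$ with $\tau\ge1$. Formulas \eqref{eq:cheb} and \eqref{eq:cov}
remain valid. There are $\ll\log(1/\rho)$ indices $j$ with
$j\tau<b\log(1/\rho)$, and for these we use
$\gamma_j\le\mu(U\cap g_{-j\tau}U)$ and \eqref{eq:return}. For the other indices
we use \eqref{eq:cov}. This gives
\[
\sum_{j\ge0}\max(\gamma_j,0)\ll
\beta\Big(1+(\vre/r_z)^{mn}\log\frac1\rho\Big)\ll\beta,
\]
provided that $\vre$ is small enough in terms of $z$. So
$\mu(\partial_{2\delta}E)\le\eta$ for some $L\ll1/\beta$, and then
\[
\log\frac1\delta=\log\frac2\rho+kL\tau\ll\frac{1+a}{\mu(U)}.
\]
With this $\delta$, the time $t$ of \S\ref{sec:proofs} satisfies
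$t\ll(1+a)/\mu(U)$. Both codimensions are at least $1/(kt)$ as before.
\end{proof}

\subsection{Other spaces and flows}
The arithmetic of $\Gamma$ enters the argument only through Theorem
\ref{thm:mix}. We therefore expect the method to apply to other exponentially
mixing diagonalizable flows, including those of \cite{KMi3}. We have not carried
this out. When the expansion on $H$ is not conformal, the counting step would
have to use boxes in place of balls. The method gives no upper bounds for the
codimension.

\end{document}
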